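# Batch-Incremental Minimum Spanning Forests Without Dynamic Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Blelloch and Tangwongsan proved that $\ell$ edges can be inserted into a minimum spanning forest on $n$ vertices in $O(\ell\log(1+n/\ell))$ expected work and $O(\log^2 n)$ span with high probability. Their proof rests on parallel batch-dynamic trees. We give a short proof that uses no other dynamic data structure. We order the vertices randomly once, store at most one edge at each vertex, and resolve collisions by one local rule. Both bounds follow from the fact that a given edge on $j$ vertices contains a uniformly random one of them with probability $2/j$.

## 1. Introduction

We prove the main theorem of [3] on minimum spanning forests (MSFs).

**Theorem** ([3, Theorem 1.1]). *There is a data structure that maintains the MSF of a weighted undirected graph on $n$ vertices and inserts a batch of $\ell$ edges in $O(\ell\log(1+n/\ell))$ expected work and $O(\log^2 n)$ span with high probability, on the arbitrary-CRCW PRAM.*

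As in [3], the span bound means $O(c\log^2 n)$ with probability $1-O(n^{-c})$ for every $c\ge1$. Batch sizes may vary, and the bounds hold for each batch, without amortization. As usual, the input does not depend on the algorithm's coins.

Two conventions are implicit in the proof in [3], and we keep them. First, $\log\ell=O(\log n)$, as holds in every simple graph. Second, for $\ell>n$ the work bound is read as $O(\ell)$, the cost of reading the batch.

We take $n\ge2$, discard loops, and break ties by arrival order, so weights are distinct. The graph starts empty; a nonempty initial graph is just the first batch. Our structure stores the MSF edges explicitly in $O(n)$ words, and each insertion reports the edges that enter and leave the MSF.

### Previous work

The proof in [3] has four layers:

1. Reduce the forest to bounded degree.
2. Maintain a rake-compress (RC) tree of it under batches of links and cuts, using the dynamic tree contraction of Acar et al. [1].
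3. Extract from the RC tree a *compressed path tree* on the endpoints of the batch.
4. Run a static MSF algorithm on this tree together with the batch.

Anderson and Blelloch [2] later gave a direct, deterministic update algorithm for RC trees, and reduced the span of the randomized one to $O(\log n)$. Ikram et al. [12] implement the route above. UFO trees [7] and batch-parallel link-cut trees [6] are newer batch-dynamic trees with path queries. The latter take $O(\ell\log(1+n/\ell))$ expected work and $O(\log n)$ span per batch. Every proof of the theorem that I know goes through a general batch-dynamic tree.

Much simpler structures are known for *sequential* insertion. Ding, Gu and Sun [9] and Bicsi and Budău [4] store a different tree with the same path maxima as the MSF. Their insertion bound is $O(\log n)$ amortized per edge, so it gives neither the work nor the span in the theorem.

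### What is new

We give a parallel algorithm of this lightweight kind, and an elementary analysis that yields the full theorem. Layers 1–3 disappear. There is no degree reduction, tree contraction, compressed path tree, or rebalancing. The bounds are those of [3]; we do not match the $O(\log n)$ span of the newer dynamic trees.

Several ingredients are borrowed:

- Sliding an edge along a lighter adjacent edge is the "TW transformation" of Song et al. [14], also used in [4, 9].
- For one edge, our procedure resembles stitching in [9] and merging in triplet merge trees [13].
- Random vertex orders are used for union-find in [10]. I recall a weighted, single-edge version from competitive programming, and claim no novelty for that case.
- Eliminating vertices in random order along their lightest edges, and the resulting harmonic sum, come from the static algorithm of Dementiev, Sanders, Schultes and Sibeyn [8].

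The main new step is Lemma 2. It shows that this static calculation remains valid after any history of parallel insertions, although the order is never resampled.

### Tools

Besides prefix sums, we use two static algorithms, both also used in [3]:

- **Semisorting** [11]: reorder $m$ records so that equal keys are contiguous.
- **Static MSF** [5]: compute the MSF of a graph with at most $m$ vertices and edges.

Each is a Las Vegas algorithm on the arbitrary-CRCW PRAM, with $O(m)$ expected work and $O(\log m)$ span with high probability in $m$.

We call the static MSF algorithm once per batch, on at most $2\ell$ edges. Any proof must use or reprove a linear-work MSF algorithm, since inserting a whole graph as one batch is such an algorithm.

## 2. The algorithm

Let $G$ be the graph of all edges inserted so far, including the current batch. At initialization, choose a uniformly random order $v_1,\dots,v_n$ of the vertices, and put
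$$U_j=\{v_1,\dots,v_j\},\qquad U_0=\varnothing .$$

We maintain a loopless multigraph $H$ on the same vertices. Each edge of $H$ is a copy of an input edge. It keeps its weight and a record of the original, but **its endpoints may change**. The *owner* of an edge is its current endpoint of larger index.

Each vertex has a *slot*, which is empty or holds one edge that the vertex owns. Between batches, all edges of $H$ are in slots. During a batch, the other edges are carried by *tokens*, one edge per token. A token is *at* the owner of its edge.

> **Settle($k$).** While some token is at a vertex outside $U_k$, perform a *round*. In a round, every vertex $v\notin U_k$ that has a token does the following, in parallel.
>
> - **Swap.** Find the lightest edge among $v$'s slot and the tokens at $v$. If a token carries it, that token exchanges it for the contents of the slot, and dies if the slot was empty.
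> - **Slide.** Let $\{v,p\}$ be the edge now in the slot. Each remaining token at $v$ changes the endpoints of its edge from $\{v,x\}$ to $\{p,x\}$. If $x=p$, the edge is deleted instead and the token dies.
>
> **Insert($B$).** Let $\ell=|B|$ and $k=\min(\ell,n)$. Add the edges of $B$ to $H$, each on its own token. Then:
>
> 1. Run Settle($k$).
> 2. Compute the MSF of the induced subgraph $H[U_k]$. Delete all other edges of $H[U_k]$, emptying their slots or killing their tokens.
> 3. Run Settle($0$).

We say that a token *moves at $v$* if it is at $v$ at the start of a round in which $v$ takes part. In a slide, both $p$ and $x$ precede $v$. So every move either kills the token or takes it to a vertex of smaller index. In particular, Insert terminates with no tokens left.

## 3. Correctness

Call an edge of $H$ *good* if its original belongs to $\mathrm{MSF}(G)$.

**Lemma 1.** *Step 2 deletes exactly the edges of $H$ that are not good. From then on, $H$ is a forest consisting of one copy of each edge of $\mathrm{MSF}(G)$.*

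*Proof.* Call two weighted graphs *equivalent* if, for every $t$, their edges of weight at most $t$ form the same connected components. By Kruskal's algorithm, a graph is equivalent to its MSF, and the MSF weights are exactly the values of $t$ at which the components change. So equivalent graphs have the same MSF weights.

We show that $H$ stays equivalent to $G$. Adding $B$ to both preserves equivalence. A swap does not change $H$. A slide preserves equivalence: at any threshold where the sliding edge is present, the lighter edge $\{v,p\}$ already connects $v$ to $p$. This also covers the case $x=p$. Slot edges do not slide, so the slides of a round can be treated one at a time.

After step 1, each vertex outside $U_k$ owns at most one edge. The vertex of largest index on a cycle owns two edges of that cycle, so every cycle of $H$ lies in $H[U_k]$. An edge is outside the MSF exactly when it is the heaviest on some cycle. Hence step 2 replaces $H$ by $\mathrm{MSF}(H)$. This forest is equivalent to $G$, so it has the same weights as $\mathrm{MSF}(G)$, and weights identify edges.

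Step 3 preserves components and adds no edges. A forest has the fewest edges possible for its components, so $H$ loses no edge and remains a forest. ∎

## 4. Counting moves and rounds

Fix the whole input sequence. Since weights are distinct, the behavior of all slots and tokens is a function of the vertex order.

An edge is *inside* $U_j$ if both its endpoints are in $U_j$, and a token is inside $U_j$ if its edge is. Once inside, an edge or token stays inside as long as it exists. A token *enters* $U_j$ at the first moment it is inside, which is either at its creation or just after a slide. Its *entry edge* is the edge it then carries, with the endpoints that edge has at that moment.

Let $R_j=(v_{j+1},\dots,v_n)$. This list determines the set $U_j$, and given $R_j$, the vertex $v_j$ is uniform in $U_j$.

**Lemma 2.** *For every batch, $R_j$ determines which tokens enter $U_j$, their entry edges, and the final contents of the slots outside $U_j$.*

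*Proof.* Consider an observer who knows the input and $R_j$, but not the order within $U_j$. She can tell whether an edge is inside $U_j$, and if it is not, she knows its owner and the owner's index. Starting from the first batch, she simulates the slots outside $U_j$, and each token until it enters $U_j$. A token that has entered never again takes part in a swap or slide outside $U_j$.

She can simulate Settle, because a round at a vertex $v\notin U_j$ depends only on $v$'s slot and the tokens at $v$. She runs rounds until none of her tokens can move. Any further rounds of that call take place inside $U_j$ and change nothing she tracks.

She can also simulate step 2, although she does not know $H[U_k]$. By Lemma 1, that step deletes exactly the edges whose originals are not in $\mathrm{MSF}(G)$, and she can compute $\mathrm{MSF}(G)$ from the input alone. ∎

**Lemma 3.** *In any one batch:*

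*(a) the expected number of moves is at most $2\ell\ln(n/k)+2k$;*

*(b) for every $c\ge1$, there are $O(c\log n)$ rounds with probability at least $1-n^{-c}$.*

*Proof.* A move at a vertex of $U_j$ kills the token or takes it inside $U_{j-1}$. So a move at $v_j$ must be the token's first move after entering $U_j$. Hence:

> A token moves at $v_j$ at most once. If it does, it starts that move with its entry edge for $U_j$, and this edge contains $v_j$.

Given $R_j$, the entry edges are fixed by Lemma 2, while $v_j$ is uniform in $U_j$. So **each entry edge contains $v_j$ with conditional probability $2/j$.**

(a) There are at most $\ell$ entry edges, so the expected number of moves at $v_j$ is at most $2\ell/j$.

For $j\le k$ we can do better. Moves at $v_j$ then occur only in step 3, so only good entry edges count, and which edges are good depends only on the input. An edge comes inside $U_j$ only once, so different tokens have different entry edges. The good ones all end up inside $U_j$ in the final forest $H$, so there are at most $j-1$ of them. The expected number of moves at $v_j$ is therefore less than $2$.

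The expected total is at most
$$\sum_{j>k}\frac{2\ell}{j}+2k\;\le\;2\ell\ln\frac nk+2k .$$

(b) Fix a token. Let $Y_j=1$ if it enters $U_j$ with an edge containing $v_j$, and let $Y_j=0$ otherwise. The token makes at most $Y=Y_2+\dots+Y_n$ moves.

By Lemma 2, $Y_i$ is a function of $(v_i,\dots,v_n)$. So $R_j$ determines $Y_{j+1},\dots,Y_n$. Also, $\mathbb E[2^{Y_j}\mid R_j]\le1+2/j$. Conditioning successively on $R_2,R_3,\dots,R_n$ gives
$$\mathbb E\big[2^{Y}\big]\le\prod_{j=2}^n\Big(1+\frac2j\Big)=\frac{(n+1)(n+2)}{6}\le n^2 .$$

Apply Markov's inequality and a union bound over the $\ell$ tokens. With probability at least $1-n^{-c}$, no token makes more than $\log_2(\ell n^{c+2})=O(c\log n)$ moves. A token that moves in the last round of a call to Settle has moved in every round of that call, and there are two calls. ∎

## 5. Proof of the theorem

By Lemma 1, after each batch the originals recorded in the slots are exactly the edges of $\mathrm{MSF}(G)$. It remains to implement the steps on the PRAM.

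**A round.** Keep the tokens in an array of length $\ell$, with a packed list of those due to move. Suppose there are $m$ of these. Semisort them by owner, and find the lightest edge in each group by a segmented prefix minimum. Swapping and sliding then take constant time per token, and a prefix sum packs the next list. So a round costs one semisort of size $m$, plus $O(m)$ work and $O(\log n)$ span.

**Step 2.** The edges of $H[U_k]$ are those in the first $k$ slots and those on the surviving tokens. This graph has at most $\ell$ vertices and $2\ell$ edges. A constant number of semisorts and prefix sums keep the lightest of any parallel edges and build adjacency lists. Then we make one static MSF call.

**Reporting.** Record each edge deleted by Settle in the array cell of its dying token, and list the edges deleted in step 2. The old edges that were deleted have left the MSF. The edges of $B$ that were not deleted have entered it. Packing these two lists takes $O(\ell)$ work and $O(\log n)$ span.

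**Small subroutine calls.** The guarantees of the two static algorithms are in terms of their input size, which may be much smaller than $n$. So we restart a call with fresh coins whenever it exceeds $C\log n$ time. For a large enough constant $C$, each attempt succeeds with probability at least $1/2$, whatever happened before. A call of size $m$ still takes $O(m)$ expected work.

**Work.** Given the vertex order, the expected work is $O(\ell+\text{number of moves})$. By Lemma 3(a), the overall expected work is $O(\ell+\ell\ln(n/k))$. This is $O(\ell\log(1+n/\ell))$ for $\ell\le n$, and $O(\ell)$ for $\ell>n$.

**Span.** By Lemma 3(b), with probability at least $1-n^{-c}$ the vertex order leads to $O(c\log n)$ rounds and subroutine calls. Fix such an order. By a Chernoff bound, these calls need $O(c\log n)$ attempts in total, except with probability $n^{-c}$. Each attempt, and the rest of each round, has span $O(\log n)$. So the span is $O(c\log^2n)$ with probability at least $1-2n^{-c}$.

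**Initialization.** We need $n$ empty slots and a random order, which standard dart throwing provides. Each unplaced vertex picks one of $2n$ cells at random, and stays if it is alone there. Each throw succeeds with probability at least $1/2$. By symmetry, packing the occupied cells gives a uniform order. This one-time step takes $O(n)$ expected work and $O(\log^2 n)$ span with high probability. ∎

## 6. Queries

The theorem does not mention queries, but the structure in [3] also finds the heaviest edge on the MSF path between two vertices. So does ours.

**Corollary.** *Connectivity and heaviest-edge queries take $O(\log n)$ time with high probability.*

*Proof.* In a forest, the largest weight on the path from $x$ to $y$ is the least threshold at which $x$ and $y$ are connected. Since $H$ and $\mathrm{MSF}(G)$ are equivalent forests, we may answer the query in $H$. The slots are parent pointers for $H$, so it suffices to walk up from $x$ and $y$.

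By Lemma 2, $R_j$ determines the first vertex of $U_j$, if any, on the path from $x$ to its root. Indices decrease along this path, so $v_j$ lies on it only if $v_j$ is that first vertex. This has conditional probability at most $1/j$. The calculation in Lemma 3(b) now shows that the path has length $O(\log n)$ with high probability. The same holds for $y$. ∎
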